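\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{On the rigidity of convex rotating patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study convex rotating patches of the planar Euler equations with angular velocity $\Omega\in\,]0,\frac12[$, the range left out by the known global rigidity theorems. We prove that Rankine vortices are the only convex V-states for $\frac14\le\Omega\le0.255$, and that slightly below $\frac14$ the only other ones are Kirchhoff ellipses. In the second part we classify all the convex V-states with $\Omega$ close to $\frac12$. They are discs unless $\Omega$ lies in a sequence of intervals of lengths asymptotic to $1/(4m^3)$. For each $\Omega$ in these intervals there is exactly one other shape.
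\end{abstract}
\maketitle

\section{Introduction}

We consider the two-dimensional incompressible Euler system
\begin{equation}\label{euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
By Yudovich's theorem \cite{Y}, the characteristic function $\chi_D$ of a bounded domain generates a unique global solution, which remains a characteristic function. We call $D$ a rotating patch, or a V-state, when this solution is obtained by turning $D$ about the origin with a constant angular velocity $\Omega$. The centered discs, or Rankine vortices, are V-states for every $\Omega$. Kirchhoff found that a non-circular ellipse with semi-axes $\ell_1,\ell_2$ is a V-state with $\Omega=\ell_1\ell_2/(\ell_1+\ell_2)^2<\frac14$.

After the computations of Deem and Zabusky \cite{DZ}, Burbea \cite{B} constructed for each $m\ge2$ a branch of $m$-fold V-states leaving the disc at
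$$
\Omega_m\triangleq\frac{m-1}{2m}\cdot
$$
A complete proof, together with the convexity of these patches near the disc, is given in \cite{HMV}. The branches were continued globally in \cite{HMW}, and a non-convex analytic $6$-fold V-state was obtained in \cite{CG}. Other branches bifurcate from the ellipses \cite{CCG,HM}.

In the opposite direction, one may ask which angular velocities force a V-state to be a disc. Fraenkel \cite{F} treated simply connected patches with $\Omega=0$. Hmidi \cite{H} treated $\Omega<0$ for convex or slightly convex patches, and $\Omega=\frac12$ for simply connected ones. G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} then proved radial symmetry for all $\Omega\notin\,]0,\frac12[$ without geometric assumptions, and the regularity of the boundary was relaxed in \cite{FWZ}. We refer to \cite{H2} for a recent account. Inside $]0,\frac12[$, Park \cite{P} obtained quantitative estimates. The work closest to ours is that of Huang \cite{Hu}: for $\Omega$ near $\frac14$, a simply connected V-state which is close to the disc in a weak topology is a disc or an ellipse. To our knowledge, no angular velocity in $]0,\frac12[$ was known at which all the convex V-states are discs.

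In this paper we show that the conclusion of \cite{H} for convex patches holds on infinitely many intervals inside $]0,\frac12[$. We assume no symmetry, no smoothness and no closeness to the disc. Our first result is the following.

\begin{Theo}\label{thm1}
There exists $\eta>0$ such that the following holds. Let $D$ be a bounded convex V-state with angular velocity $\Omega$.
\begin{enumerate}
\item If $\frac14\le\Omega\le0.255$, then $D$ is a disc.
\item If $\frac14-\eta\le\Omega<\frac14$, then $D$ is a disc or a Kirchhoff ellipse.
\end{enumerate}
\end{Theo}

The ellipses show that the end-point $\frac14$ in (1) is sharp. The proof compares the polar moment $J$ and the torsional rigidity $P$, normalized so that both equal $1$ for the centered disc of the same area. A V-state with $\Omega=\frac14$ satisfies $J+P=2$, by an identity from \cite{GPSY}. Using a second identity, we show that \emph{every} area-preserving affine image of it satisfies $J+P\ge2$. On the other hand, we prove that any convex domain which is not an ellipse has such an image with $J+P<2$.

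Our second result is a complete description of the convex V-states near the end-point $\frac12$.

\begin{Theo}\label{thm2}
There exist an integer $m_0$ and, for $m>m_0$, numbers $\Omega_m^\star\in\,]\Omega_{m-1},\Omega_m[$ with
$$
\Omega_m^\star=\Omega_m-\frac1{4m^3}+O(m^{-4}),
$$
such that the following holds for every $m>m_0$.
\begin{enumerate}
\item If $\Omega_{m-1}\le\Omega<\Omega_m^\star$, then every bounded convex V-state with angular velocity $\Omega$ is a disc.
\item If $\Omega_m^\star\le\Omega<\Omega_m$, then up to rotations and dilations there is exactly one non-circular bounded convex V-state with angular velocity $\Omega$. It has the symmetries of a regular $m$-gon and lies on Burbea's $m$-fold branch.
\end{enumerate}
\end{Theo}

Since $\Omega_m-\Omega_{m-1}\sim1/(2m^2)$, the rigid angular velocities have density one at $\frac12$. For the proof we write the V-state equation in polar coordinates. Convexity makes the nonlinearity so small that only one Fourier mode can be resonant, and this forces the symmetry. We conclude by a bifurcation analysis which is uniform in $m$.

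\begin{remark}
In Theorem \ref{thm2}, convexity cannot be replaced by closeness to the disc in the Lipschitz norm; see Remark \ref{rem3}.
\end{remark}

\begin{remark}
Our results show that a convex V-state with $\Omega=\Omega_m$ is a disc for $m=2$ and for all $m\ge m_0$. We expect this for every $m$, but we have not proved it for $3\le m<m_0$. We also leave open whether Theorem \ref{thm1} holds for all simply connected patches. The constants $\eta$ and $m_0$ are not computed, and $0.255$ is not optimal. It cannot be raised to $\frac13$, because of the $3$-fold branch.
\end{remark}

The paper is organized as follows. Section 2 contains the V-state equation and two integral identities. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

\section{Model}

Let $D$ be a bounded simply connected Lipschitz domain, for instance a convex one. Its stream function
$$
\psi(x)=\frac1{2\pi}\int_D\log|x-y|\,dy
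$$
is of class $C^1$. The domain is a V-state if and only if the relative velocity $\nabla^\perp\psi-\Omega x^\perp$ is tangent to $\partial D$, that is,
\begin{equation}\label{master}
\psi(x)-\tfrac12\Omega|x|^2=\mu,\qquad\forall\,x\in\partial D,
\end{equation}
for some constant $\mu$; see \cite{H,HMV}. This condition is invariant under rotations and dilations. From now on $0<\Omega<\frac12$, and we set
$$
a\triangleq1-2\Omega,\qquad b\triangleq2\Omega,\qquad\beta\triangleq b/a .
$$
Let $u\in H^1_0(D)$ solve $-\Delta u=1$, and define
$$
J(D)\triangleq\int_D|x|^2dx,\qquad P(D)\triangleq4\int_Du\,dx=4\int_D|\nabla u|^2dx,\qquad J_0\triangleq\frac{|D|^2}{2\pi}\cdot
$$
One has $J(D)\ge J_0$, with equality only for the centered disc. Integration by parts and the Cauchy--Schwarz inequality give the classical bounds
\begin{equation}\label{var}
\frac{4\big(\int_Df\big)^2}{\int_D|\nabla f|^2}\le P(D)\le\int_D|Y|^2
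\end{equation}
for all nonzero $f\in H_0^1(D)$ and all $Y\in L^2(D;\RR^2)$ with $\operatorname{div}Y=2$.

The identity \eqref{id1} below is due to \cite{GPSY}; see also \cite[Lemma 2.1]{P}.

\begin{lem}\label{lem1}
If $D$ is a V-state, then its barycenter is the origin,
\begin{equation}\label{id1}
bJ(D)+aP(D)=J_0,
\end{equation}
and
\begin{equation}\label{id2}
\beta^2\int_Dx\otimes x\,dx+4\int_D\nabla u\otimes\nabla u\,dx\quad\text{is a multiple of the identity matrix.}
\end{equation}
\end{lem}

\begin{proof}
The function $\psi-\mu-\frac b4|x|^2+au$ is harmonic in $D$ and vanishes on $\partial D$. Hence
\begin{equation}\label{grad}
2\nabla\psi=bx-2a\nabla u\quad\text{in }D.
\end{equation}
The kernel of $\nabla\psi$ is odd, so symmetrization gives $\int_D\nabla\psi=0$ and $\int_D2x\cdot\nabla\psi=J_0$. We also have $\int_D\nabla u=0$ and $\int_Dx_i\partial_ju=-\delta_{ij}\int_Du$. The first two claims now follow from \eqref{grad}.

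In complex notation, $\partial_z\psi(z)=\frac1{4\pi}\int_D(z-y)^{-1}dy$. We integrate over $D^3$ the elementary identity
$$
\frac1{(z_1-z_2)(z_1-z_3)}+\frac1{(z_2-z_1)(z_2-z_3)}+\frac1{(z_3-z_1)(z_3-z_2)}=0 .
$$
Each term is absolutely integrable, and we obtain $\int_D(\partial_z\psi)^2=0$. This means that the matrix $\int_D\nabla\psi\otimes\nabla\psi$ is scalar. When we insert \eqref{grad}, the cross terms give a scalar matrix too, and \eqref{id2} follows.
\end{proof}

\section{Rotating patches with $\Omega$ close to $\frac14$}

The proof of Theorem \ref{thm1} has two independent parts: an upper bound for the torsional rigidity of one affine image of a convex domain, and a lower bound for that of all the affine images of a V-state.

\subsection{A geometric inequality}

We shall use the theorem of Buck and Buck \cite{BB}: \emph{every planar convex body can be divided by three concurrent lines into six parts of equal area.}

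\begin{prop}\label{prop1}
Every bounded convex domain has an image $D$ under an area-preserving affine map such that
\begin{equation}\label{geo}
P(D)\le J_0-\tfrac{11}{10}\big(J(D)-J_0\big).
\end{equation}
\end{prop}

\begin{proof}
Any three distinct concurrent lines can be sent by an area-preserving affine map to the lines through the origin with directions $0,\frac\pi3,\frac{2\pi}3$. Since \eqref{geo} is invariant under dilations, we may assume that $D$ has area $\frac{\sqrt3}2$ in each of the six sectors $\frac{j\pi}3\le\theta\le\frac{(j+1)\pi}3$.

\emph{Step 1: the shape of $D$.} Suppose that $D\subset\{x\cdot\nu\le p\}$ with $|\nu|=1$. The vector $\nu$ lies in one of the sectors and makes angles $\theta_1,\theta_2\ge0$ with its edges, where $\theta_1+\theta_2=\frac\pi3$. Then $p>0$ and
$$
\tfrac{\sqrt3}2\le\tfrac12p^2(\tan\theta_1+\tan\theta_2)\le\tfrac{\sqrt3}2p^2 .
$$
Thus every supporting line is at distance at least $1$ from the origin, and $D$ contains the unit disc. Write $D=\{r<R(\theta)\}$, $\rho=R^2$ and $\sigma=\log R$. These functions are Lipschitz, and the tangent line is at distance $R/\sqrt{1+\sigma'^2}$ from the origin.

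Next, take a boundary point making angles $\theta_1,\theta_2$ with the edges of its sector. Together with the origin and the unit points of these edges, it spans two triangles in $\overline D$ of total area $\frac R2(\sin\theta_1+\sin\theta_2)\ge\frac{\sqrt3}4R$. Hence $R\le2$, and we have shown that
\begin{equation}\label{shape}
1+\sigma'^2\le\rho\le4\quad\text{a.e.}
\end{equation}
The mean of $\rho$ on each sector is $c\triangleq3\sqrt3/\pi$. With all the integrals in $\theta$ taken over $[0,2\pi]$, we get
$$
J(D)-J_0=\tfrac14S,\qquad S\triangleq\int(\rho-c)^2d\theta .
$$

\emph{Step 2: a test field.} Let $k=\frac{14}5$. In the spirit of the method of similar level lines \cite{PS}, set
$$
\zeta(\theta)=\int_0^\theta(\rho-c),\qquad Z(r,\theta)=\Big(\frac r{R(\theta)}\Big)^k\zeta(\theta).
$$
Note that $\zeta$ vanishes at all the multiples of $\frac\pi3$. Since $2\sigma'=\rho'/\rho$, an integration by parts gives
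$$
\int_D\partial_\theta Z\,dx=\frac1{k+2}\int\Big(\rho\zeta'-\frac k2\rho'\zeta\Big)d\theta=\frac12\int\rho\zeta'\,d\theta=\frac S2\cdot
$$
We use \eqref{var} with $Y=x+t\nabla^\perp Z$, $t\in\RR$. As $x\cdot\nabla^\perp Z=-\partial_\theta Z$, we find
\begin{equation}\label{PE}
P(D)\le J(D)-tS+t^2E,
\end{equation}
where
$$
E\triangleq\int_D|\nabla Z|^2dx=\frac1{2k}\int\Big[k^2(1+\sigma'^2)\zeta^2+\zeta'^2-2k\sigma'\zeta\zeta'\Big]d\theta .
$$
In the variable $\xi=\int_0^\theta\rho$ each sector has length $\sqrt3$, and $\zeta$ vanishes at its ends. By \eqref{shape} and Wirtinger's inequality,
$$
\int(1+\sigma'^2)\zeta^2d\theta\le\int\zeta^2d\xi\le\frac3{\pi^2}\int(\partial_\xi\zeta)^2d\xi=\frac3{\pi^2}\int\frac{(\rho-c)^2}\rho\,d\theta .
$$
Moreover $2\sigma'\zeta'$ is the derivative of $\rho-c-c\log(\rho/c)$, so that
$$
-\int2\sigma'\zeta\zeta'\,d\theta=\int(\rho-c)\big(\rho-c-c\log(\rho/c)\big)d\theta .
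$$
Consequently
$$
E\le\frac1{2k}\int(\rho-c)^2Q(\rho)\,d\theta,\qquad Q(\rho)\triangleq1+k+\frac{3k^2}{\pi^2\rho}-k\,\frac{c\log(\rho/c)}{\rho-c}\cdot
$$

\emph{Step 3: the bound on $Q$.} The function
$$
\frac{c\log(\rho/c)}{\rho-c}=\int_0^1\frac{c\,d\tau}{\tau c+(1-\tau)\rho}
$$
is concave in the variable $1/\rho$. Thus $Q$ is convex in $1/\rho$, and its maximum on $[1,4]$ is reached at an end-point. From $c=1.65398\ldots$ and $\log c=0.50318\ldots$ we get
$$
\frac{3k^2}{\pi^2}<2.384,\qquad\frac{c\log c}{c-1}>1.272,\qquad\frac{c\log(4/c)}{4-c}>0.622 .
$$
Hence $Q(1)<2.623$ and $Q(4)<2.655$. Therefore $Q\le\frac83$ on $[1,4]$, and $E\le\frac{10}{21}S$. Taking $t=\frac{21}{20}$ in \eqref{PE} gives
$$
P(D)\le J(D)-\tfrac{21}{40}S=J(D)-\tfrac{21}{10}\big(J(D)-J_0\big),
$$
which is \eqref{geo}.
\end{proof}

\subsection{Affine images of a V-state}

Let $D$ be a V-state, dilated so that $J_0=1$, and write $J=J(D)$, $P=P(D)$. By \eqref{id1},
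\begin{equation}\label{eps}
J=1+\varepsilon,\qquad P=1-\beta\varepsilon,\qquad\varepsilon\ge0 .
\end{equation}
After a rotation we may assume that $\int_Dx\otimes x=\frac12\diag(J+M,J-M)$ with $0\le M<J$. The next statement does not use convexity.

\begin{prop}\label{prop2}
We have
\begin{equation}\label{CS}
P^2\le(J-M)(P+\beta^2M).
\end{equation}
Moreover, for each image $D'$ of $D$ under an area-preserving affine map, there are $s\in\RR$ and $\kappa\ge\sqrt{1+s^2}$ such that
\begin{equation}\label{aff}
J(D')\ge J\kappa+Ms,\qquad P(D')\ge\frac{P^2}X,\qquad X\triangleq P\kappa+\beta^2Ms>0 .
\end{equation}
\end{prop}

\begin{proof}
The matrix $U=4\int_D\nabla u\otimes\nabla u$ has trace $P$. By \eqref{id2},
$$
U=\tfrac12\diag(P-\beta^2M,\,P+\beta^2M).
$$
Thus \eqref{CS} is the Cauchy--Schwarz inequality applied to $P/4=-\int_Dx_2\partial_2u$.

Let $D'=LD+x_0$. The matrix $B=L^TL$ is positive definite with determinant $1$, so its diagonal entries are $\kappa+s$ and $\kappa-s$ with $\kappa\ge\sqrt{1+s^2}$. Since $D$ has barycenter zero, $J(D')=J\kappa+Ms+|D||x_0|^2$. The function $f(Lx+x_0)=u(x)$ belongs to $H_0^1(D')$ and satisfies
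$$
4\int_{D'}f=P,\qquad4\int_{D'}|\nabla f|^2=\tr(B^{-1}U)=X .
$$
We conclude by \eqref{var}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $D$ be a convex V-state normalized as above, and let $D'$ be its image given by Proposition \ref{prop1}. Put $\delta=J(D')-1\ge0$. Then
\begin{equation}\label{sandwich}
0<\frac{P^2}X\le P(D')\le1-\frac{11}{10}\delta,\qquad J\kappa+Ms\le1+\delta,
\end{equation}
and in particular $\delta<1$. It suffices to prove that $\delta=0$. Indeed, $D'$ is then a disc and $D$ is an ellipse, and a non-circular ellipse rotates only with Kirchhoff's angular velocity, which is less than $\frac14$.

By \eqref{eps},
$$
\gamma\triangleq\beta^2J-P=(1+\beta)(\beta-P).
$$
If $P\le\beta$, then $\gamma\ge0$, and since $\kappa\ge1$ we have
\begin{equation}\label{X}
X=\beta^2(J\kappa+Ms)-\gamma\kappa\le\beta^2(1+\delta)-\gamma=P+\beta^2(\delta-\varepsilon).
\end{equation}

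\emph{Case 1: $\frac14\le\Omega\le0.255$.} Here $P\le1\le\beta\le\frac{51}{49}$. From $P^2/X\ge2P-X$ and \eqref{X} we obtain
$$
P(D')\ge P-\beta^2(\delta-\varepsilon)=1-\beta^2\delta+\beta(\beta-1)\varepsilon\ge1-\beta^2\delta .
$$
Since $\beta^2<\frac{11}{10}$, this and \eqref{sandwich} give $\delta=0$. Part (1) is proved.

\emph{Case 2: $\Omega<\frac14$ and $P\le\beta$.} Now $\beta<1$. Put $T=P+\beta^2(1-\varepsilon)$. By \eqref{X} we have $0<X\le T-\beta^2(1-\delta)$, and by \eqref{eps}
$$
T-2\beta P=(1-\beta)(P-\beta)\le0 .
$$
Therefore
$$
(1-\delta)X\le(1-\delta)\big(T-\beta^2(1-\delta)\big)\le\frac{T^2}{4\beta^2}\le P^2 .
$$
So $P(D')\ge1-\delta$, and again $\delta=0$.

\emph{Case 3: $\Omega<\frac14$ and $P>\beta$.} Now $\gamma<0$, $\beta^2=(P-|\gamma|)/J$ and $PJ=1+\varepsilon(P-\beta)\ge1$. The inequality \eqref{CS} becomes
$$
|\gamma|M(J-M)\le P\,(J^2-M^2-PJ).
$$
In particular $M^2\le J^2-1$. Since $P\le1$ and $\sqrt{J^2-M^2}\le J\kappa+Ms\le1+\delta$, we also get
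\begin{equation}\label{c1}
|\gamma|M(J-M)\le(1+\delta)^2-1\le3\delta .
\end{equation}
On the other hand $JX=P(J\kappa+Ms)-|\gamma|Ms$. By \eqref{sandwich},
$$
1+\frac{11}{10}\delta\le\frac X{P^2}\le1+\delta+\frac{|\gamma|M|s|}{\beta^2},
$$
that is,
\begin{equation}\label{c2}
\delta\le10\beta^{-2}|\gamma|M|s| .
\end{equation}
Let $\Omega$ tend to $\frac14$; all the limits below are uniform in $D$. As $\beta<P\le1$ and $\beta\to1$, the quantities $\varepsilon,\gamma$ and $M$ tend to $0$. The inequality $\kappa(J-M)\le1+\delta<2$ shows that $s$ stays bounded, so $\delta\to0$ by \eqref{c2}. The same inequality then gives $\kappa\to1$, hence $s\to0$. Finally, \eqref{c1} and \eqref{c2} yield
$$
\delta\le\frac{30|s|}{\beta^2(J-M)}\,\delta .
$$
This forces $\delta=0$ when $\Omega$ is close enough to $\frac14$, and part (2) is proved. \qed

\section{Rotating patches with $\Omega$ close to $\frac12$}

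In this section the domains have area $\pi$ and are written as
$$
D=\{r<R(\theta)\},\qquad w\triangleq R^2-1 .
$$
Thus $w$ has zero mean. By Lemma \ref{lem1}, every convex V-state takes this form after a dilation, with $w$ Lipschitz. We denote by $\langle\cdot\rangle$ the mean over the circle and set $\Pi f=f-\langle f\rangle$. The operator $\Lambda^{-1}$ is the Fourier multiplier $1/|j|$, $j\ne0$. The letter $C$ stands for absolute constants.

\subsection{Polar equation}

We introduce
$$
g(x)=\frac{x-\log(1+x)}2=\frac{x^2}4-\frac{x^3}6+\cdots,\qquad n(x,d,\alpha)=\int_0^d\log\Big(1+\frac{y^2K(x,y)}{\sin^2(\alpha/2)}\Big)dy,
$$
where $K(x,y)=\big(4Rs(R+s)^2\big)^{-1}$ with $R=\sqrt{1+x}$ and $s=\sqrt{1+x-y}$. Note that $K(0,0)=\frac1{16}$. Finally, let
$$
N(w)(\theta)=\frac1{2\pi}\int_{-\pi}^\pi n\big(w(\theta),\,w(\theta)-w(\theta+\alpha),\,\alpha\big)\,d\alpha .
$$

\begin{lem}\label{lem2}
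Let $w$ be Lipschitz, with zero mean and $\|w\|_\infty\le\frac12$. Then $D$ is a V-state if and only if
\begin{equation}\label{polar}
(a-\Lambda^{-1})w=\Pi\big[g(w)+N(w)\big].
\end{equation}
Moreover, if $w,\tilde w$ are bounded by $X\le\frac12$ and have derivatives bounded by $Y$, then
\begin{equation}\label{lip}
\|N(w)-N(\tilde w)\|_p\le CXY\|w-\tilde w\|_p,\qquad1\le p\le\infty .
\end{equation}
\end{lem}

The quadratic truncation of \eqref{polar} is the traveling wave equation of the Burgers--Hilbert model for vorticity fronts \cite{BH}.

\begin{proof}
Fix $\theta$ and write $R=R(\theta)$, $R_\alpha=R(\theta+\alpha)$. We have
$$
\log|R-se^{i\alpha}|^2=\log R+\log s+\log\big(4\sin^2\tfrac\alpha2\big)+\ell,\qquad\ell=\log\Big(1+\frac{(R-s)^2}{4Rs\sin^2(\alpha/2)}\Big).
$$
To obtain $4\psi(Re^{i\theta})$, we integrate in $s^2$ over $[0,R_\alpha^2]$ and take the mean in $\alpha$. The first term gives $\log R$ and the second a constant. The third gives $-\Lambda^{-1}w$, because $\log(4\sin^2\frac\alpha2)=-\sum_{j\ne0}e^{ij\alpha}/|j|$. For $s<R$ the mean of $\ell$ is $\log(R/s)$, whose integral in $s^2$ over $[0,R^2]$ is $R^2/2$. The remaining integral, from $R^2$ to $R_\alpha^2$, gives $-N(w)$ by the substitution $y=R^2-s^2$. Hence
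$$
4\psi(Re^{i\theta})=\tfrac12\log(1+w)+\tfrac12w-\Lambda^{-1}w-N(w)+\mathrm{const}.
$$
Now \eqref{master} says that $4\psi-bw$ is constant on the boundary, which is \eqref{polar}.

When $x$ and $x-d$ lie in $[-\frac12,\frac12]$, we have $|\partial_xn|+|\partial_dn|\le Cd^2/\alpha^2$. Along the segment joining $w$ to $\tilde w$, this is at most $C\min(Y^2,X^2/\alpha^2)$, whose integral in $\alpha$ is at most $CXY$. Minkowski's inequality gives \eqref{lip}.
\end{proof}

\subsection{A priori bounds and symmetry}

\begin{prop}\label{prop3}
If $a$ is small enough, every convex V-state satisfies
\begin{equation}\label{apriori}
\|w\|_\infty\le Ca^2,\qquad\|w'\|_\infty\le Ca .
\end{equation}
\end{prop}

\begin{proof}
Put $X=\|w\|_\infty$ and $Y=\|w'\|_\infty$. By \eqref{id1}, $\langle w^2\rangle=J(D)/J_0-1\le a/b$. So $D$ converges in measure to the unit disc as $a\to0$. For convex sets this implies Hausdorff convergence, and therefore $X\to0$ uniformly in $D$. Each tangent line is at distance at least $\min R$ from the origin. Hence $1+(R'/R)^2\le R^2/\min R^2$, and
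\begin{equation}\label{YX}
Y\le C\sqrt X .
\end{equation}
From \eqref{polar} and \eqref{lip} we get $\|\Lambda^{-1}w\|_\infty\le C(a+X)X$.

Let $G_t$ be the Gaussian mollifier with multiplier $e^{-t^2j^2}$. Then $\|w-G_tw\|_\infty\le CtY$. Since $|\xi|e^{-\xi^2}$ is the Fourier transform of an integrable function, we also have $\|G_tw\|_\infty\le Ct^{-1}\|\Lambda^{-1}w\|_\infty$. Thus
$$
X\le Ct\sqrt X+Ct^{-1}(a+X)X,\qquad\forall\,t>0 .
$$
Taking for $t$ a large fixed multiple of $a+X$, we obtain $\sqrt X\le C(a+X)$. As $X$ is small, this gives $X\le Ca^2$, and \eqref{YX} finishes the proof.
\end{proof}

\begin{prop}\label{prop4}
Let $a$ be small enough, and let $m$ be a positive integer minimizing $|a-1/m|$. Every non-circular convex V-state is given, after a rotation, by a function $w$ which is even and $\frac{2\pi}m$-periodic, and whose coefficient on $\cos m\theta$ is positive.
\end{prop}

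\begin{proof}
Let $w,\tilde w$ be two solutions of \eqref{polar} satisfying \eqref{apriori}, with the same $a$. Put $h=w-\tilde w$ and $q=w+\tilde w$. By \eqref{lip},
\begin{equation}\label{diff}
(a-\Lambda^{-1})h=\Pi\big[\tfrac14qh+e\big],\qquad\|e\|_2\le Ca^3\|h\|_2 .
\end{equation}
We write $f=f^\flat+f^\sharp$, where $f^\flat$ is the projection on the band of frequencies $\frac34\le a|j|\le\frac54$. For $j\neq0$ outside the band we have $|a-1/|j||\ge a/5$. Hence
$$
\|h^\sharp\|_2\le Ca\|h\|_2 .
$$
Applied to the pairs $(w,0)$ and $(\tilde w,0)$, this gives $\|q^\sharp\|_2\le Ca^3$.

The frequencies of $q^\flat h^\flat$ satisfy $a|j|\le\frac12$ or $a|j|\ge\frac32$, so none of them is in the band. Also $\|h^\flat\|_\infty\le Ca^{-1/2}\|h\|_2$, since the band has $O(1/a)$ elements. Therefore
$$
\|(qh)^\flat\|_2\le\|q\|_\infty\|h^\sharp\|_2+\|q^\sharp\|_2\|h^\flat\|_\infty\le Ca^{5/2}\|h\|_2 .
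$$
By \eqref{diff}, $\|(a-\Lambda^{-1})h^\flat\|_2\le Ca^{5/2}\|h\|_2$. For $j$ in the band with $|j|\ne m$, the choice of $m$ gives
$$
\Big|a-\frac1{|j|}\Big|\ge\frac12\Big|\frac1m-\frac1{|j|}\Big|\ge\frac{a^2}4\cdot
$$
Denoting by $\Pi_m$ the projection on the frequencies $\pm m$, we conclude that
$$
\|h-\Pi_mh\|_2\le C\sqrt a\,\|h\|_2 .
$$
So, for small $a$, the equality $\Pi_mw=\Pi_m\tilde w$ implies $w=\tilde w$.

Taking $\tilde w=0$ shows that $\Pi_mw\ne0$ for a non-circular V-state. After a rotation, $\Pi_mw$ is a positive multiple of $\cos m\theta$. It remains to take $\tilde w(\theta)=w(-\theta)$ and $\tilde w(\theta)=w(\theta+\frac{2\pi}m)$.
\end{proof}

\subsection{Uniform bifurcation}

For $m\ge2$ we set
$$
w(\theta)=\frac1mV(m\theta),\qquad\lambda=am .
$$
For $k=1,2$, let $E_k$ be the space of even $2\pi$-periodic functions in $W^{k,\infty}$ with zero mean. After multiplication by $m^2$, the equation \eqref{polar} reads
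\begin{equation}\label{scaled}
(\lambda-\Lambda^{-1})V=F_m(V),
\end{equation}
where
$$
F_m(V)(t)=\Pi\Big[m^2g\Big(\frac{V(t)}m\Big)+\frac{m^2}{2\pi}\int_{-\pi}^\pi n\Big(\frac{V(t)}m,\frac{V(t)-V(t+m\alpha)}m,\alpha\Big)d\alpha\Big].
$$
The next result describes Burbea's branch in a neighborhood whose size does not depend on $m$.

\begin{prop}\label{prop5}
There exist $r_0,A_0>0$, independent of $m\ge2$, and an analytic curve of real solutions $(V_A,\lambda_A)\in E_2\times\RR$ of \eqref{scaled}, $0\le A\le A_0$, such that, uniformly in $m$,
$$
V_A=A\cos t+O(A^2),\qquad\partial_AV_A=\cos t+O(A)\qquad\text{in }E_2,
$$
and
$$
\lambda_A=1+\frac{m-1}{8m}A^2+O(A^4).
$$
The function $A\mapsto\lambda_A$ is strictly increasing. Every real solution with $\|V\|_{E_1}+|\lambda-1|\le r_0$, whose coefficient on $\cos t$ is positive, lies on this curve.
\end{prop}

\begin{proof}
\emph{Step 1: uniform estimates.} The function $n$ is holomorphic in $(x,d)$ for $|x|<\frac18$ and $|d|<\frac18|\sin\frac\alpha2|$, and is bounded there by $C|d|^3/\alpha^2$. On half of this domain, Cauchy's estimates give
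$$
|\partial_x^i\partial_d^jn|\le C|d|^{3-j}/\alpha^2,\qquad i+j\le2 .
$$
Let $V\in E_k$ be complex-valued, with norm $r$ less than a small absolute constant. Put $x=V(t)/m$, $d=(V(t)-V(t+m\alpha))/m$ and $\alpha_m=\min(|\alpha|,1/m)$. Then
$$
|\partial_t^jd|\le Cr\alpha_m\quad(j<k),\qquad|\partial_t^kd|\le Cr/m,\qquad|\partial_t^jx|\le Cr/m\quad(j\le k).
$$
By the chain rule, the derivatives in $t$ of $n(x,d,\alpha)$ of order at most $k$ are bounded by $Cr^3m^{-1}\alpha_m^2/\alpha^2$. The integral of this bound in $\alpha$ is at most $Cr^3m^{-2}$. The term containing $g$ is a power series in the Banach algebra $W^{k,\infty}$. We conclude that, on a ball of $E_k$ independent of $m$,
$$
\|F_m(V)\|_{E_k}\le C\|V\|_{E_k}^2 .
$$
The map $F_m$ is holomorphic on this ball, since it is bounded and its point values are holomorphic. Its derivatives are thus bounded uniformly in $m$ on a smaller ball.

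\emph{Step 2: reduction.} Write $V=A\cos t+W$, where $W$ has only frequencies $|j|\ge2$. On such functions, and for $|\lambda-1|\le\frac14$, the inverse of $\lambda-\Lambda^{-1}$ has the multiplier $1/\lambda+O(1/|j|)$. It is the sum of $\lambda^{-1}\mathrm{Id}$ and a convolution with an $L^2$ function, so it is uniformly bounded on $E_k$.

For $A$ and $\lambda-1$ in a fixed small complex disc, the contraction principle then solves the projection of \eqref{scaled} on the frequencies $|j|\ge2$. The solution $W(A,\lambda)$ is holomorphic, is $O(A^2)$ in $E_2$, is unique in a fixed ball of $E_1$, and is real for real parameters. The shift $t\mapsto t+\pi$ changes $A$ into $-A$. Hence the remaining equation has the form
$$
(\lambda-1)A=A\,G(A,\lambda),
$$
where $G$ is holomorphic, even in $A$, and $O(A^2)$ uniformly in $m$. For $A\ne0$ it has a unique solution $\lambda=\lambda_A$ near $1$, which is holomorphic and even in $A$. All the remainders, and their derivatives, are controlled by Cauchy's estimates.

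\emph{Step 3: the coefficient of $A^2$.} We may compute at $\lambda=1$. The quadratic part of $F_m$ is $\frac14\Pi V^2$, so $W=\frac14A^2\cos2t+O(A^3)$. Three terms contribute at order $A^3$ to the coefficient of $\cos t$ in $F_m(V)$. The term $V^2/4$ gives $A^3/16$, and the term $-V^3/(6m)$ gives $-A^3/(8m)$.

The cubic part of $n$ is $d^3/(48\sin^2\frac\alpha2)$. To first order, $d=\frac{2A}m\sin\frac{m\alpha}2\,\sin(t+\frac{m\alpha}2)$, so the coefficient of $\cos t$ in $d^3$ is $6A^3m^{-3}\sin^4\frac{m\alpha}2$. We have $\sin^4y=\sin^2y-\frac14\sin^22y$, and Fej\'er's formula gives $\langle\sin^2\frac{j\alpha}2/\sin^2\frac\alpha2\rangle=j$ for integers $j\ge1$. The third contribution is therefore
$$
m^2\cdot\frac{6A^3}{48m^3}\cdot\frac m2=\frac{A^3}{16}\cdot
$$
The sum of the three is $\frac{m-1}{8m}A^3$, as claimed. Since $\frac{m-1}{8m}\ge\frac1{16}$, the function $\lambda_A$ is strictly increasing on a fixed interval $[0,A_0]$.
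\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We first determine which patches on the curve of Proposition \ref{prop5} are convex. With $\sigma=\log R$, convexity is equivalent to $\sigma''-\sigma'^2\le1$ almost everywhere. In the variable $t$ this becomes
$$
H_A(t)\triangleq\frac{V_A''}{1+V_A/m}-\frac{3V_A'^2}{2m(1+V_A/m)^2}\le\frac2m\cdot
$$
Uniformly in $m$, we have in $L^\infty$
$$
H_A=-A\cos t+O(A^2),\qquad\partial_AH_A=-\cos t+O(A).
$$
Decrease $A_0$, and accordingly $r_0$, if necessary. Then the essential supremum of $H_A$ is the one taken over $\{\cos t\le-\frac12\}$, and on this set $\partial_AH_A\ge\frac14$. So this supremum is continuous and strictly increasing in $A$, and equals $A+O(A^2)$. For large $m$, the patch is therefore convex if and only if $A\le A_m$, where
$$
A_m=\frac2m+O(m^{-2}).
$$
Along the curve, the angular velocity
$$
\Omega=\frac{1-a}2=\Omega_m-\frac{\lambda_A-1}{2m}
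$$
is strictly decreasing. Let $\Omega_m^\star$ be its value at $A_m$. Then
$$
\Omega_m-\Omega_m^\star=\frac{m-1}{16m^2}A_m^2+O(m^{-5})=\frac1{4m^3}+O(m^{-4}).
$$
In particular $\Omega_m^\star>\Omega_{m-1}$ for large $m$. Each $\Omega\in[\Omega_m^\star,\Omega_m[$ is the angular velocity of exactly one non-circular convex patch on the curve, and no other $\Omega$ occurs for these patches.

Conversely, let $D$ be a non-circular convex V-state with $a$ small, and let $m$ be as in Proposition \ref{prop4}. After a rotation, $w(\theta)=V(m\theta)/m$, where $V\in E_1$ solves \eqref{scaled} and has a positive coefficient on $\cos t$. The choice of $m$ and \eqref{apriori} give
$$
\|V\|_{E_1}+|\lambda-1|\le C/m .
$$
By Proposition \ref{prop5}, $V=V_A$ and $\lambda=\lambda_A$ for some $A\in\,]0,A_0]$, and convexity forces $A\le A_m$. Hence $\Omega\in[\Omega_m^\star,\Omega_m[$. These intervals are pairwise disjoint for large $m$, so $\Omega$ determines $m$ and $A$. This proves both parts of Theorem \ref{thm2}. \qed

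\begin{remark}\label{rem3}
Every $\Omega\in[\Omega_{m-1},\Omega_m[$ corresponds to $0<\lambda-1\le\frac1{m-1}$. For large $m$, Proposition \ref{prop5} thus provides a non-circular V-state with this angular velocity and with $\|w\|_{W^{1,\infty}}\le Cm^{-1/2}$. By Theorem \ref{thm2}, it is not convex when $\Omega<\Omega_m^\star$.
\end{remark}

\end{document}
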